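\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{A sharp leftover hash lemma and the optimal seed length\\ for R\'enyi divergences of real order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hash function is $k^*$-universal if it is $l$-universal for $2\le l\le k$. We prove that for every real $\alpha\in[2,k]$, hashing a source $X$ to $m$ $q$-ary symbols with such a function gives an output whose $\alpha$-R\'enyi divergence from uniform is at most $\frac\alpha2\log_q(1+q^{m-H_\alpha(X)})$. No function of any kind achieves a smaller constant than $\alpha/2$ for long outputs. For $\alpha=k$ the same bound holds under $k$-universality alone. We also find, for every $\alpha>1$ and up to additive constants, the smallest seed length and the smallest entropy loss of an $\alpha$-R\'enyi extractor, and we show that they are attained simultaneously. The guarantees extend to hashing with side information.
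\end{abstract}

\section{Introduction}

A randomness extractor uses a public random seed to turn a sample from an imperfect source into a nearly uniform string. Universal hash functions \cite{CW} are the standard example, and the leftover hash lemma (LHL) \cite{ILL,BBCM} says how long their output can be. When overweighted outputs are the main concern, it is natural to measure the error by a R\'enyi divergence of order $\alpha>1$. For $\alpha\le2$, the corresponding LHL is due to Hayashi and Tan \cite{Hay,HT}.

Pathegama and Barg \cite{PB} reached higher orders by using $k^*$-universal functions. For integer $\alpha\le k$, they obtain error $\epsilon$ with entropy loss $\log_q\frac{\alpha^2}{2\epsilon(\alpha-1)\ln q}$. If $\alpha$ has fractional part $\theta>0$, their bound requires a loss of at least about $\theta^{-1}\log_q(1/\epsilon)$, which blows up as $\alpha$ decreases to an integer. They also ask whether $k^*$-universal functions can match the optimal seed length of $\alpha$-R\'enyi extractors.

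\vspace*{.1in}
\emph{Our results.} We show that the loss $\log_q\frac{\alpha}{2\epsilon\ln q}$ suffices for every real $\alpha\in[2,k]$ (Theorem~\ref{thm:main}). It is optimal among all functions, including the additive constant, in the limit of small error and long output (Proposition~\ref{prop:opt}). We then drop the assumption of $l$-universality for $l<k$. This costs nothing at $\alpha=k$ and a bounded number of symbols for $2\le\alpha<k$ (Theorem~\ref{thm:plain}). For $\alpha>k$ we show that the entropy needed is $(\alpha-k+1)m+\log_q(1/\epsilon)\pm O(1)$ (Proposition~\ref{prop:high}).

Our second main result (Theorem~\ref{thm:seed}) concerns arbitrary extractors. For sources of length $n$ and $\alpha$-entropy $\kappa$, the optimal seed length is
\[
(\alpha-1)\min\{m,n-\kappa\}+\log_q\max\Big\{1,\frac{n-\kappa}{m}\Big\}+\log_q\frac1\epsilon\pm O(1),
\]
and it is compatible with the optimal entropy loss. It follows that the answer to the question of \cite{PB} is negative in general.

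Apart from \cite{PB}, the closest works are the following. Kavian et al.\ \cite{Kav} treat all orders asymptotically for fully random binning. Strong converse exponents are found in \cite{LLY}. Li, Qiu and Zhang \cite{LQZ1,LQZ2} determine error and strong converse exponents at orders above $2$, even with quantum side information. Exponents do not detect the constant in Theorem~\ref{thm:main}. The error exponents in \cite{LQZ1} rest on two-term bounds of Rosenthal type, and we prove a classical bound of that type from $k$-universality alone (Proposition~\ref{prop:two}). Sharp Rosenthal inequalities for \emph{independent} nonnegative summands are in \cite{IS}, and sharp hashing bounds in trace distance are in \cite{RC}. The model for Theorem~\ref{thm:seed} is the theorem of Radhakrishnan and Ta-Shma \cite{RT} for total variation. Agrawal \cite{Agr} gave its counterpart for the KL divergence, together with lower bounds for R\'enyi divergences. A seed lower bound for $\alpha=2$ appears in \cite[p.~205]{Vad}.

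\section{Preliminaries}

All random variables take finitely many values, $q\ge2$ and $m\ge1$ are integers, and $U_m$ is uniform on $\Z_q^m$. For real $\beta$ we write $\binom\beta2=\beta(\beta-1)/2$, and $y_+=\max\{y,0\}$.

\subsection{Measures of randomness and proximity}
For $\alpha>1$,
\[
H_\alpha(X)=\frac1{1-\alpha}\log_q\sum_xP_X(x)^\alpha,\qquad
D_\alpha(P\|Q)=\frac1{\alpha-1}\log_q\sum_xP(x)^\alpha Q(x)^{1-\alpha}.
\]
The entropy is nonincreasing in $\alpha$, and the divergence is nondecreasing.

\subsection{Hash functions}
The seed $S$ is uniform on $\cS$ and independent of the source $X$, which takes values in $\cX$. For $h:\cS\times\cX\to\Z_q^m$ we abbreviate
\[
D_\alpha(h,X)=D_\alpha(P_{h(S,X),S}\|P_{U_m}P_S).
\]

\begin{definition}[\cite{PB}]
The function $h$ is $k$-universal if $\Pr(h(S,x_1)=\dots=h(S,x_k))\le q^{-m(k-1)}$ for all distinct $x_1,\dots,x_k$. It is $k^*$-universal if it is $l$-universal for $l=2,\dots,k$.
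\end{definition}

Throughout the paper,
\[
M=q^m,\quad s=\alpha-1,\quad p_x=P_X(x),\quad w_x=Mp_x,\quad t_\beta=q^{m-H_\beta(X)},\quad t=t_\alpha .
\]
Thus $t^s=\sum_xp_xw_x^s$, and Jensen's inequality gives
\begin{equation}\label{eq:mom}
\sum_xp_xw_x^\gamma\le t^\gamma\qquad(0\le\gamma\le s).
\end{equation}
The result that we improve reads as follows.

\begin{proposition}[\cite{PB}]\label{prop:PB}
If $h$ is $k^*$-universal and $\alpha\in\{2,\dots,k\}$, then $q^{sD_\alpha(h,X)}\le\sum_{l=1}^\alpha\genfrac\{\}{0pt}{}{\alpha}{l}t^{\alpha-l}$, where $\genfrac\{\}{0pt}{}{\alpha}{l}$ is the Stirling number of the second kind. Consequently, $D_\alpha(h,X)\le\frac{\alpha^2t}{2(\alpha-1)\ln q}$.
\end{proposition}
For non-integer $\alpha$, the bound on $q^{sD_\alpha(h,X)}-1$ in \cite{PB} contains the term $\lfloor\alpha\rfloor t^{\alpha-\lfloor\alpha\rfloor}$.

\subsection{The load of a bucket}
A \emph{bucket} is a set $\{x:h(\sigma,x)=u\}$ for a seed value $\sigma$ and an output $u$. Take $U_m$ independent of $S$, and put
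\[
\xi_x=\1\{h(S,x)=U_m\},\qquad Y=\sum_xw_x\xi_x,\qquad F_\beta=\E Y^\beta=q^{(\beta-1)D_\beta(h,X)} .
\]
Then $\E\xi_x=1/M$, $\E Y=1$ and $0\le Y\le M$. The function $h$ is $l$-universal exactly when $\E\,\xi_{x_1}\cdots\xi_{x_l}\le M^{-l}$ for all distinct $x_1,\dots,x_l$.

Let $\Phi_\beta(y)=y^\beta-1-\beta(y-1)\ge0$, so that $F_\beta-1=\E\Phi_\beta(Y)$. Since $\Phi_\beta(y)=\beta(\beta-1)\int_1^y(y-v)v^{\beta-2}dv$, there is a function $\omega\ge0$, independent of $\beta$, such that
\begin{equation}\label{eq:Q}
Q_\beta:=\frac{F_\beta-1}{\binom\beta2}=\int_0^Mv^{\beta-2}\omega(v)\,dv\qquad(\beta\ge2).
\end{equation}
In particular, $Q_\beta$ is log-convex in $\beta$, a fact due to Simi\'c \cite{Sim}.

We also use the even convex function $\varphi(y)=(1+y^2)^{\alpha/2}-1$. Up to factors depending on $\alpha$, it equals $y^2$ for $|y|\le1$ and $|y|^\alpha$ for $|y|\ge1$. Hence, with $C=C(\alpha)$,
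\begin{equation}\label{eq:phi}
\varphi(y+y')\le C(\varphi(y)+\varphi(y')),\qquad \Phi_\alpha(y)\le C\varphi(y-1)\quad(y\ge0).
\end{equation}

\section{$k^*$-universality and uniformity guarantees}

\begin{theorem}\label{thm:main}
Let $h$ be $k^*$-universal and let $\alpha\in[2,k]$ be real. Then
\begin{equation}\label{eq:main}
D_\alpha(h,X)\le\frac\alpha2\log_q\big(1+q^{m-H_\alpha(X)}\big).
\end{equation}
In particular, $D_\alpha(h,X)\le\epsilon$ whenever $m\le H_\alpha(X)-\log_q\frac{\alpha}{2\epsilon\ln q}$.
\end{theorem}

For $\alpha=2$ this is the classical collision bound. In our notation, \eqref{eq:main} says that $F_\alpha\le(1+t)^c$, where $c=\binom\alpha2$. We begin with a recursion that gives this for integer $\alpha$ and misses the exponent by at most $1/8$ otherwise.

Call a measure $\nu$ on $\{0,1\}^\cX$ \emph{$j$-sparse} if $\nu(\xi_x=1\text{ for all }x\in A)\le M^{-|A|}$ whenever $0\le|A|\le j$. If $h$ is $k^*$-universal, the law of $(\xi_x)$ is $k$-sparse. Let $\nu^x$ be obtained by weighting $\nu$ with $M\xi_x$ and then resetting the coordinate $\xi_x$ to $0$. If $\nu$ is $j$-sparse, then $\nu^x$ is $(j-1)$-sparse. Moreover,
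\begin{equation}\label{eq:palm}
\int Y^\beta d\nu=\sum_xp_x\int(w_x+Y)^{\beta-1}d\nu^x\qquad(\beta>1).
\end{equation}
Define $B_\beta(t)=1$ for $0<\beta\le1$, and $B_\beta(t)=\big(t+B_{\beta-1}(t)^{1/(\beta-1)}\big)^{\beta-1}$ for $\beta>1$.

\begin{lemma}\label{lem:rec}
Let $\alpha\ge2$ and $0<\beta\le\alpha$. Let $\theta$ be the fractional part of $\beta$, and $\eta=\theta(1-\theta)/2$. If $\nu$ is $\lceil\beta\rceil$-sparse, then
\[
\int Y^\beta d\nu\le B_\beta(t)\le(1+t)^{\binom\beta2+\eta}.
\]
\end{lemma}
\begin{proof}
For $\beta\le1$, use Jensen's inequality together with $\int d\nu\le1$ and $\int Yd\nu\le1$. For $1<\beta\le2$, Jensen's inequality and \eqref{eq:mom} bound \eqref{eq:palm} by $(t+1)^{\beta-1}$. For $\beta>2$, apply Minkowski's inequality to \eqref{eq:palm}, followed by \eqref{eq:mom} and induction. Finally, $B_{\beta-1}\ge1$ gives $B_\beta\le(1+t)^{\beta-1}B_{\beta-1}$, and $\sum_{i\ge1}(\beta-i)_+=\binom\beta2+\eta$.
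\end{proof}

To remove $\eta$, we show that a worst source has no heavy atoms. For such a source we can interpolate between the neighboring integer orders.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rec} we may assume that $\alpha=k-1+\theta$, with $k\ge3$ and $0<\theta<1$. Fix $h$, and let $\nu$ be the law of $(\xi_x)$. Choose $p$ to maximize $F_\alpha/(1+t)^c$ over all distributions on $\cX$. Suppose, for a contradiction, that the maximum exceeds $1$.

\emph{Step 1: all $w_x$ are at most $2t$.} Let $x$ be a most likely point, and put $r=w_x/t\ge1$ and $I=\int(w_x+Y)^sd\nu^x$. The vector $(1-\delta)p+\delta\1_x$ is a distribution for small $\delta$ of either sign. At $\delta=0$, the derivatives of $F_\alpha$ and $t^s$ are $\alpha(I-F_\alpha)$ and $\alpha(w_x^s-t^s)$. Since $c/s=\alpha/2$, stationarity gives
\begin{equation}\label{eq:kkt}
I=F_\alpha\Big(1+\frac\alpha2\,\frac t{1+t}(r^s-1)\Big)>(1+t)^{c-1}\Big(1+t+\frac\alpha2t(r^s-1)\Big).
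\end{equation}
On the other hand, convexity gives $(tr+y)^s\le(1+t)^{s-1}(tr^s+y^s)$ for $y\ge0$. Apply Lemma~\ref{lem:rec} to $\nu^x$ with $\beta=s$, and use $(1+t)^\eta\le1+\eta t$ and $s-1+\binom s2=c-1$. We get
\begin{equation}\label{eq:I}
I\le(1+t)^{s-1}\big(tr^s+B_s(t)\big)\le(1+t)^{c-1}\Big(tr^s(1+t)^{-\binom s2}+1+\eta t\Big).
\end{equation}
Comparing \eqref{eq:kkt} with \eqref{eq:I} yields $(\frac\alpha2-1)(r^s-1)<\eta$. As $\alpha-2\ge\theta$, it follows that $r\le r^s<2-\theta$. In particular,
\begin{equation}\label{eq:top}
\sum_xp_xw_x^{k-1}\le(2t)^{1-\theta}t^s\le2t^{k-1}.
\end{equation}

\emph{Step 2: the neighboring integer orders.} Put $c_0=\binom{k-1}2$ and
\[
g(a)=\frac{(1+t)^a-1}a=\int_0^t(1+v)^{a-1}dv .
\]
Lemma~\ref{lem:rec} gives $Q_{k-1}\le g(c_0)$. We claim that
\begin{equation}\label{eq:Qk}
Q_k\le\Gamma g(c_0),\qquad\text{where }\Gamma=1+\tfrac23t\text{ if }k=3,\quad\Gamma=1+t\text{ if }k\ge4 .
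\end{equation}
As in \cite{PB}, expand $Y^k$ and group the $k$-tuples by their pattern of equal entries. This bounds $F_k$ by the sum, over all partitions of $\{1,\dots,k\}$, of $\prod_{\text{blocks }A}\sum_xp_xw_x^{|A|-1}$. Use \eqref{eq:top} for the one-block partition and \eqref{eq:mom} for all others:
\begin{equation}\label{eq:Fk}
F_k\le\sum_{i=0}^{k-2}\genfrac\{\}{0pt}{}{k}{k-i}t^i+2t^{k-1}.
\end{equation}
For $k=3$ this says $Q_3\le t+\frac23t^2$, which is \eqref{eq:Qk}.

Let $k\ge4$. Starting from $k$ singletons, there are $\prod_{l=0}^{i-1}\binom{k-l}2$ ways to perform $i$ successive mergers of two blocks. Every partition with $k-i$ blocks is reached in at least $i!$ ways: fix a spanning tree of each block and insert the $i$ edges in any order. The one-block partition is reached in $k!(k-1)!/2^{k-1}\ge2(k-1)!$ ways. So for $1\le i\le k-1$, the coefficient of $t^i$ in \eqref{eq:Fk}, divided by $\binom k2$, is at most
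\[
\frac1{i!}\prod_{l=1}^{i-1}\binom{k-l}2\le\frac{c_0(c_0-1)\cdots(c_0-i+2)}{i!}.
\]
The right-hand side is the coefficient of $t^i$ in the polynomial $g(c_0+1)$. Thus $Q_k\le g(c_0+1)\le(1+t)g(c_0)$, proving \eqref{eq:Qk}.

\emph{Step 3: interpolation.} Log-convexity in \eqref{eq:Q} gives $Q_\alpha\le Q_{k-1}^{1-\theta}Q_k^\theta\le\Gamma^\theta g(c_0)$. The ratio $g(c)/g(c_0)$ is the mean of the increasing function $(1+v)^{c-c_0}$ under a nondecreasing density on $[0,t]$. It is therefore at least the uniform mean, and by Jensen's inequality
\[
\frac{g(c)}{g(c_0)}\ge e^{(c-c_0)J(t)},\qquad J(t)=\int_0^1\ln(1+tv)\,dv .
\]
Jensen's inequality for the density $2v$ on $[0,1]$ gives $J'(t)=\int_0^1\frac{v\,dv}{1+tv}\ge\frac12(1+\frac23t)^{-1}$. Hence $J(t)\ge\frac34\ln(1+\frac23t)$. Also $c-c_0\ge\theta(k-\frac32)$, so
\[
\frac{g(c)}{g(c_0)}\ge\big(1+\tfrac23t\big)^{\frac34(k-\frac32)\theta}\ge\Gamma^\theta .
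\]
For the last step, note that $\frac34(k-\frac32)$ equals $\frac98$ for $k=3$ and is at least $\frac{15}8$ for $k\ge4$, and use Bernoulli's inequality. We conclude that $Q_\alpha\le g(c)$. This means $F_\alpha\le(1+t)^c$, a contradiction.
\end{proof}

The constant $\alpha/2$ cannot be lowered by any choice of $h$, however long its seed.

\begin{proposition}\label{prop:opt}
Fix $\alpha\ge2$, $m$ and $\delta>0$. Let the integer $K$ be sufficiently large, and let $|\cX|$ be sufficiently large in terms of $K$. Then for every $h:\cS\times\cX\to\Z_q^m$ there is a source $X$, uniform on $K$ points, with
\[
D_\alpha(h,X)\ge(1-q^{-m}-\delta)\frac{\alpha}{2\ln q}\,q^{m-H_\alpha(X)} .
\]
\end{proposition}
\begin{proof}
Let $p$ be the empirical distribution of $K$ independent uniform points of $\cX$, and set $\tau=M/K$. For a fixed seed, the number of points in bucket $u$ is $\mathrm{Bin}(K,\pi_u)$, where $\sum_u\pi_u=1$. The map $\pi\mapsto\E\,\mathrm{Bin}(K,\pi)^\alpha$ is convex, because its second derivative is $K(K-1)$ times an expected second difference of $y^\alpha$. So the average of $F_\alpha$ is at least $\E(\tau W)^\alpha$, where $W\sim\mathrm{Bin}(K,1/M)$. The central limit theorem and Fatou's lemma give
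\[
\liminf_{K\to\infty}\tau^{-1}\E\Phi_\alpha(\tau W)\ge\binom\alpha2(1-1/M).
\]
The points are distinct except with probability at most $K^2/|\cX|$, and always $F_\alpha\le M^s$. Hence some $K$-set has $F_\alpha\ge1+\E\Phi_\alpha(\tau W)-M^sK^2/|\cX|$. Take logarithms.
\end{proof}

\begin{remark}
At integer orders, the Stirling sum in Proposition~\ref{prop:PB} is a Poisson moment. It is attained in the limit by random functions, so it cannot be improved. At these orders our gains are the constant in the compact form of the LHL and the weaker hypothesis of the next section.
\end{remark}

\section{Guarantees from $k$-universality alone}

\begin{theorem}\label{thm:plain}
Let $h$ be $k$-universal. For every real $\alpha\in[2,k]$,
\begin{equation}\label{eq:plain}
D_\alpha(h,X)\le\log_q\big(1+(k-1)q^{m-H_\alpha(X)}\big).
\end{equation}
For $\alpha=k$, the bound \eqref{eq:main} also holds.
\end{theorem}

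The factor $k-1$ is the best possible. Indeed, a fixed map whose nonempty buckets all have size $k-1$ is $k$-universal, and for uniform $X$ it has $q^{D_\alpha(h,X)}=(k-1)t$, where $t$ can be arbitrarily large.

The proof uses a birthday inequality, which is the complete multipartite case of the Moon--Moser inequality for clique counts \cite{MM}.

\begin{lemma}\label{lem:bday}
Let $\rho_j$ be the probability that $j$ independent samples from a distribution $\pi$ are distinct, and let $\gamma=\sum_x\pi_x^2$. Then $\rho_k\ge\psi(\gamma):=\prod_{j=1}^{k-1}(1-j\gamma)_+$.
\end{lemma}
\begin{proof}
By symmetry, $\rho_{j+1}=\rho_j-j\,\E[\pi_{X_1}\1\{X_1,\dots,X_j\text{ distinct}\}]$. Given $X_1=x$, the probability of distinctness is $(j-1)!$ times the elementary symmetric polynomial of degree $j-1$ in $(\pi_{x'})_{x'\ne x}$. This is smaller or equal at points with larger $\pi_x$. By Chebyshev's association inequality, the expectation is at most $\gamma\rho_j$. Thus $\rho_{j+1}\ge(1-j\gamma)_+\rho_j$.
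\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
On $\{Y>0\}$ let $\pi_x=w_x\xi_x/Y$. Define $\rho_k$ and $\gamma$ from this $\pi$, and put $V=Y\gamma=\sum_x\pi_xw_x$. Let $\E^*[\,\cdot\,]=\E[Y\,\cdot\,]$, and let $\|\cdot\|_r$ be the norms of this probability measure. Then $q^{D_\alpha(h,X)}=\|Y\|_s$. Jensen's inequality and $k$-universality give, respectively,
\begin{equation}\label{eq:two}
\E^*V^s\le\E\sum_xw_x^\alpha\xi_x=t^s,\qquad
\E^*[Y^{k-1}\rho_k]=\sum_{x_1,\dots,x_k\text{ distinct}}\E\prod_iw_{x_i}\xi_{x_i}\le1 .
\end{equation}
By Lemma~\ref{lem:bday}, $\|(Y-(k-1)V)_+\|_{k-1}\le1$. Since $1\le s\le k-1$, Minkowski's inequality gives $\|Y\|_s\le1+(k-1)t$, which is \eqref{eq:plain}.

Now let $\alpha=k$ and $y=\|Y\|_{k-1}$. Let $\tilde\E$ be $\E^*$ reweighted by $(Y/y)^{k-1}$. By \eqref{eq:two} and Lemma~\ref{lem:bday}, $\tilde\E\gamma^{k-1}\le(t/y)^{k-1}$ and $\tilde\E\psi(\gamma)\le y^{1-k}$. The function $\psi$ is convex and nonincreasing, so $\psi(t/y)\le y^{1-k}$. That is,
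\[
\prod_{j=1}^{k-1}(y-jt)_+\le1 .
\]
If $y>(k-1)t$, pairing the factors $j$ and $k-j$ gives $(y-t)(y-(k-1)t)\le1$. In either case,
\[
y\le\frac{kt}2+\sqrt{1+\frac{(k-2)^2t^2}4}\le(1+t)^{k/2}.
\]
For the last inequality, note that the two sides agree to first order at $t=0$. Their second derivatives are $\frac{(k-2)^2}4\big(1+\frac{(k-2)^2t^2}4\big)^{-3/2}$ and $\frac{k(k-2)}4(1+t)^{k/2-2}$. The first is clearly at most the second for $k\ne3$. For $k=3$ this follows from $1+t\le9(1+t^2/4)^3$.
\end{proof}

If the source is far from uniform on its support, then $t_2$ can be much smaller than $t_\alpha$. The next bound takes advantage of this.

\begin{proposition}\label{prop:two}
If $h$ is $k$-universal and $2\le\alpha\le k$, then $F_\alpha-1\le C(t_2+t_\alpha^{\alpha-1})$, where $C=C(\alpha,k)$.
\end{proposition}
\begin{proof}
Let $\mu=\Pr(w_X>1)$, so that $\mu\le t_2$. If $\mu>1/2$, the claim follows from \eqref{eq:plain}. Otherwise write $Y=(1-\mu)Y_0+\mu Y_1$, where $Y_0$ and $Y_1$ are the loads for the source conditioned on $w_X\le1$ and on $w_X>1$. (The second term is absent if $\mu=0$.) The variable $\mu Y_1$ is either $0$ or larger than $1$, so \eqref{eq:plain} gives
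\[
\E\varphi(\mu Y_1)\le C\E(\mu Y_1)^\alpha\le C(\mu^\alpha+t^s).
\]
For the source behind $Y_0$ we have $V\le2$ and $\E[Y_0V]\le4t_2$. From \eqref{eq:two} and $1-\rho_k\le\binom k2\gamma$ we obtain $\E\Phi_k(Y_0)\le\binom k2\E[Y_0^{k-1}V]$. Choose $A=A(k)$ such that $2\binom k2y^{k-1}\le\frac12\Phi_k(y)$ for $y\ge A$. Then
\[
\E\Phi_k(Y_0)\le4\binom k2A^{k-2}t_2+\tfrac12\E\Phi_k(Y_0).
\]
Therefore $\E\varphi(Y_0-1)\le C\E\Phi_k(Y_0)\le Ct_2$. Now apply \eqref{eq:phi} to $Y-1=(1-\mu)(Y_0-1)+\mu Y_1-\mu$.
\end{proof}

\subsection{Orders above $k$}
For $\alpha>k$, the guarantees in \cite{PB} use a weaker, conditional divergence. The joint divergence can still be made small, at a price that we determine up to a constant.

\begin{proposition}\label{prop:high}
Let $\alpha>k$. If $h$ is $k$-universal, then
\[
F_\alpha-1\le\frac{\alpha(\alpha-1)}{k(k-1)}M^{\alpha-k}\Big((1+t_k)^{\binom k2}-1\Big).
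\]
Conversely, for each integer $\kappa\ge m$ there is a $k^*$-universal $h$ on $q^\kappa$ points for which the uniform source has $F_\alpha-1\ge\frac14M^{\alpha-k}t_k$.
\end{proposition}
\begin{proof}
By \eqref{eq:Q}, $Q_\alpha\le M^{\alpha-k}Q_k$, and Theorem~\ref{thm:plain} bounds $Q_k$.

For the converse, let $K=q^\kappa$, $\tau=M/K$ and $\delta=\frac\tau2M^{1-k}$. With probability $\delta$ use a constant map. Otherwise use a uniformly random map with equal buckets. Under the latter, $l\ge2$ distinct points collide with probability
\[
\prod_{j=1}^{l-1}\frac{(K/M-j)_+}{K-j}\le M^{1-l}(1-\tau/2).
\]
So the mixture is $k^*$-universal, and it has $F_\alpha-1=\delta(M^s-1)\ge\frac\tau4M^{\alpha-k}$.
\end{proof}

\section{Leftover hashing with side information}

Let $Z$ be correlated with $X$, and let $S$ be independent of $(X,Z)$. Define
\[
H_\alpha(X|Z)=-\frac1s\log_q\sum_{x,z}P_Z(z)P_{X|Z}(x|z)^\alpha,\qquad
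D_\alpha(h,X|Z)=D_\alpha(P_{h(S,X),S,Z}\|P_{U_m}P_SP_Z).
\]
With these definitions, $F_\alpha$ and $t^s$ are the averages over $z$ of their values for the sources $P_{X|Z=z}$.

\begin{theorem}\label{thm:side}
Theorems~\ref{thm:main} and~\ref{thm:plain}, and the upper bounds in Propositions~\ref{prop:two} and~\ref{prop:high}, remain valid when all entropies and divergences are conditioned on $Z$.
\end{theorem}
\begin{proof}
The proofs of Theorem~\ref{thm:plain} and Proposition~\ref{prop:high} apply unchanged with the random weights $w_x=MP_{X|Z}(x|Z)$. Proposition~\ref{prop:two} can be averaged over $z$.

For Theorem~\ref{thm:main}, each conditional source satisfies $F_\alpha\le f:=\min\{B_\alpha(t),(1+t)^c\}$. By Jensen's inequality, it suffices to show that $f$ is concave as a function of $v=t^s$. We use three facts.

First, $B_\beta$ is concave in $v$ for $\beta\le\alpha$. This is clear for $\beta\le2$. It then follows by induction, because $(a^{1/r}+b^{1/r})^r$ is concave and increasing in $(a,b)$ for $r\ge1$.

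Second, $(1+t)^c$ is concave in $v$ for $t\le2/s$. Indeed, its derivative in $v$ is $\frac cs(1+t)^{c-1}t^{1-s}$, and $c-1=(s+2)(s-1)/2$.

Third, $f=B_\alpha$ for $t\ge2/s$. To see this, let $\theta$ be the fractional part of $\alpha$ and $\eta=\theta(1-\theta)/2$. The estimate \eqref{eq:I} with $r=1$ gives $B_\alpha\le(1+t)^{c-1}\big(t(1+t)^{-\binom s2}+1+\eta t\big)$. For $t\ge2/s$,
\[
(1+t)^{\binom s2}\ge3^{(s-1)/2}\ge1+\frac\theta2\ge\frac1{1-\eta},
\]
so $B_\alpha\le(1+t)^c$.

Thus $f$ is concave on each side of $t=2/s$. At that point $f$ touches its concave majorant $B_\alpha$, so its left derivative is at least its right derivative. Hence $f$ is concave.
\end{proof}

\section{The optimal seed length}

\begin{definition}
A function $h:\cS\times\Z_q^n\to\Z_q^m$ is a $(\kappa,\epsilon)$-extractor of order $\alpha$ if $D_\alpha(h,X|Z)\le\epsilon$ whenever $H_\alpha(X|Z)\ge\kappa$. Its seed length is $d=\log_q|\cS|$, and its entropy loss is $\kappa-m$.
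\end{definition}

\begin{theorem}\label{thm:seed}
For every $\alpha>1$ there is $C=C(\alpha,q)$ with the following property. Let $1\le m\le\kappa<n$ be integers, let $0<\epsilon\le1/2$, and put
\[
\ell^*=\max\Big\{1,\frac1{\alpha-1}\Big\}\log_q\frac1\epsilon,\qquad
d^*=(\alpha-1)\min\{m,n-\kappa\}+\log_q\max\Big\{1,\frac{n-\kappa}m\Big\}+\log_q\frac1\epsilon .
\]
\begin{enumerate}
\item[(a)] Every $(\kappa,\epsilon)$-extractor of order $\alpha$ has $\kappa-m\ge\ell^*-C$ and $d\ge d^*-C$.
\item[(b)] If $\kappa-m\ge\ell^*+C$, then such an extractor exists with $d\le d^*+C$.
\end{enumerate}
\end{theorem}

We use the notation
\[
N=q^n,\quad K=q^\kappa,\quad\tau=\frac MK,\quad\Delta=\frac NK,\quad L=\min\{M,\Delta\},\quad\Lambda=L^s\frac{\ln\Delta}{\ln L},
\]
so that $d^*=\log_q(\Lambda/\epsilon)$. Part (b) rests on the following statement, which is proved in the Appendix.

\begin{proposition}\label{prop:exist}
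Suppose that $\tau^{\min\{1,s\}}\le\epsilon\le1$. There is a function $h$ with $\lceil\Lambda/\epsilon\rceil$ seeds such that every distribution $p$ on $\Z_q^n$ satisfies
\[
F_\alpha-1\le C\epsilon\Big(1+K^s\sum_xp_x^\alpha\Big),\qquad C=C(\alpha).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
For (b), average Proposition~\ref{prop:exist} over $z$. This gives $F_\alpha-1\le2C\epsilon$ whenever $H_\alpha(X|Z)\ge\kappa$. It remains to rescale $\epsilon$ by a constant.

For (a), note that an extractor has $F_\alpha-1\le q^{s\epsilon}-1\le C\epsilon$ on all sources with $H_\alpha(X|Z)\ge\kappa$. Also, $F_\alpha\ge1$ for each fixed value of the seed and of $Z$.

\emph{Seed length.} Let $r=\lfloor\max\{1,(n-\kappa)/m\}\rfloor$, and choose $\min\{r,|\cS|\}$ seeds. If $\Delta\ge M$, there is a set of at least $N/M^r\ge K$ points on which all the chosen maps are constant. If $\Delta<M$, then $r=1$, and the $M/\Delta$ largest buckets of the chosen map contain at least $K$ points. Let $X$ be uniform on the resulting set. For each chosen seed the output takes at most $M/L$ values, so that seed has $F_\alpha\ge L^s$. If $|\cS|\le r$, this gives $D_\alpha(h,X)\ge\log_qL\ge1$, which is impossible. Hence $r(L^s-1)/|\cS|\le C\epsilon$, and so $d\ge d^*-C$.

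\emph{Entropy loss.} Let $X$ be uniform. Let $Z$ reveal $X$ with probability $\delta=(1-q^{-s})K^{-s}$, and be an erasure otherwise. Then $q^{-sH_\alpha(X|Z)}\le\delta+N^{-s}\le K^{-s}$, while
\[
F_\alpha-1\ge\delta(M^s-1)\ge(1-q^{-s})^2\tau^s .
\]
This settles $\alpha\le2$. For $\alpha\ge2$, let $X$ be uniform on a random $K$-set. Under any map, two distinct random points collide with probability at least $\frac{N/M-1}{N-1}$. So the average of $F_2$ is at least
\[
\frac MK+\frac{K-1}K\cdot\frac{N-M}{N-1}=1+\frac{(M-1)(N-K)}{K(N-1)}\ge1+\frac\tau4 .
\]
Since $F_\alpha\ge F_2$, we get $\tau\le C\epsilon$.
\end{proof}

\begin{remark}
A $2$-universal function has $|\cS|\ge q^{n-m}$ \cite{Sti}. If $q^{n-m}\ge k$, a $k$-universal function has $|\cS|\ge q^{(k-1)m}$, because some $k$-tuple collides under some seed. Thus $k^*$-universal functions need $d\ge\max\{n-m,(k-1)m\}$. For fixed $\epsilon$ and $m=o(n)$ this is $n-o(n)$, whereas $d^*=o(n)$. These functions therefore achieve the optimal entropy loss but not, in general, the optimal seed length.
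\end{remark}

\section{Concluding remarks}

For real $\alpha\in[2,k]$, $k^*$-universal hashing has the smallest entropy loss possible, with the sharp additive constant. The optimal seed length is now known up to an additive constant for every $\alpha>1$. The extractors in Theorem~\ref{thm:seed}(b) come from a probabilistic argument, and we do not have an explicit construction with these parameters. We also do not know whether \eqref{eq:main} holds for quantum side information. In that setting, traces of products of three or more positive operators can be negative, so upper bounds on collision probabilities cannot be applied term by term.

\appendix[Proof of Proposition~\ref{prop:exist}]

We choose $h$ at random and insert the atoms of a source into the buckets, heaviest first, while tracking a potential. The use of dyadic weight classes and of a bound on the bucket sizes is inspired by the argument of Kahn and Szemer\'edi for random regular graphs \cite{FKS}. Constants depend only on $\alpha$, and $C$ may change from line to line.

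Put $T=\lceil\Lambda/\epsilon\rceil$ and $R=N/M=\Delta/\tau$. Since $\Lambda\le\Delta^\alpha$ and $\tau\le\epsilon$, we have $T\le2R^\alpha$. On a set $\cX'$ of $2N$ points, choose the values $h(\sigma,x)$, for $1\le\sigma\le T$, independently and uniformly.

\vspace*{.05in}
\emph{Step 1: bucket sizes.} Fix an integer $a\ge5$ such that $2R^\alpha e^{-(a-4)R}\le1/8$ for all $R\ge1$. For given $(\sigma,x)$, the Chernoff bound shows that the bucket of $x$ contains at least $aR$ other points with probability at most $e^{2(e-1)R-aR}\le e^{-(a-4)R}$. So the expected number of points that lie in some bucket of size greater than $aR$ is at most $N/4$. With probability at least $3/4$, we can therefore choose a set $\cX\subset\cX'$ of $N$ points that meets every bucket in at most $aR$ points. The required function will be the restriction of $h$ to $\cX$, which we identify with $\Z_q^n$.

\vspace*{.05in}
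\emph{Step 2: dyadic vectors.} For a nonnegative vector $p$, define the convex function
\[
\Psi(p)=\frac1{TM}\sum_{\sigma,u}\varphi\Big(\sum_xMp_x\big(\1\{h(\sigma,x)=u\}-1/M\big)\Big).
\]
If $p$ is a distribution, then $F_\alpha-1\le C\Psi(p)$ by \eqref{eq:phi}.

Call $p$ \emph{dyadic} if there are disjoint sets $A_0,A_1,\ldots\subset\cX'$ such that $p=2^j/K$ on $A_j$, $p=0$ elsewhere, and the masses $\mu_j=2^j|A_j|/K$ sum to at most $3$. For such a vector, $K^s\sum_xp_x^\alpha=\sum_j\mu_j2^{js}$.

Every distribution $p$ on $\cX$ is a convex combination of dyadic vectors on $\cX$ with $\sum_j\mu_j2^{js}\le1+2^\alpha K^s\sum_xp_x^\alpha$. Indeed, the entries that are at most $1/K$ form a convex combination of vectors $\1_A/K$ with $|A|\le K$. Each larger entry is a convex combination of the two neighboring values $2^j/K$, both at most $2p_x$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
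\Psi(p)\le C\epsilon\Big(1+\sum_j\mu_j2^{js}\Big)\qquad\text{for all dyadic $p$ supported on $\cX$.}
\end{equation}

\emph{Step 3: a stopped process.} Fix a dyadic $p$ on $\cX'$. Process its atoms in order of decreasing level $j$, breaking ties by a fixed order on $\cX'$. An atom of level $j$ has weight $w_j=2^j\tau$. Maintain numbers $y_{\sigma,u}$, initially $0$. When an atom $x\in A_j$ is processed, call $(\sigma,u)$ \emph{open} if $y_{\sigma,u}\le aRw_j=a2^j\Delta$. Add $w_j(\1\{h(\sigma,x)=u\}-1/M)$ to $y_{\sigma,u}$ for every open pair.

The thresholds decrease, so a closed pair stays closed. We always have $-3\le y_{\sigma,u}\le3M$. Hence an open pair satisfies
\[
|y_{\sigma,u}|\le L_j:=\min\{3M,a2^j\Delta\}.
\]
Let $\bar\varphi_\sigma=\frac1M\sum_u\varphi(y_{\sigma,u})$, and let $\Psi_i$ be the value of $\frac1T\sum_\sigma\bar\varphi_\sigma$ after $i$ atoms.

Suppose that $p$ is supported on $\cX$, and that a pair closes at level $j$ with value $y>aRw_j\ge3$. The updates that it misses sum to a number in $[-3,aRw_j]$. Without stopping, its final value would thus lie in $[0,2y]$. It follows that
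\begin{equation}\label{eq:stop}
\Psi(p)\le C\Psi_{\rm final}.
\end{equation}

\emph{Step 4: one update.} Let $\chi(y)=|y|^s\1\{|y|\ge1\}$, so that $\chi\le C\varphi$. For all real $y$ and $v$,
\[
\varphi(y+v)-\varphi(y)\le v\varphi'(y)+C_0|v|\chi(y)+C_0\varphi(v).
\]
To check this, distinguish three cases according to which of $1,|y|,|v|$ is largest. The Taylor remainder is then $O(v^2)$, $O(|v||y|^s)$ or $O(|v|^\alpha)$, respectively.

Set $G_\sigma(u)=\varphi'(y_{\sigma,u})+C_0\chi(y_{\sigma,u})$ for open pairs, and $G_\sigma(u)=0$ otherwise. Let $\bar G_\sigma$ be the average of $G_\sigma$ over $u$. Sum the last inequality over $u$, and use $M\varphi(w_j/M)\le\varphi(w_j)$. We find that an atom $x\in A_j$ increases $M\bar\varphi_\sigma$ by at most
\begin{equation}\label{eq:step}
w_j\big(G_\sigma(h(\sigma,x))-\bar G_\sigma\big)+Cw_j\bar\varphi_\sigma+C\varphi(w_j).
\end{equation}
Here $G_\sigma$ and $\bar\varphi_\sigma$ are evaluated before the update.

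The function $b(y)=y^s/(1+s\ln y)$ is increasing on $[1,\infty)$, with $b(1)=1$. Put $\lambda_j=c_1/b(L_j)$ for a small constant $c_1\in(0,1]$. Consider an open pair with value $y$, and write $G=G_\sigma(u)$.

If $|y|\ge1$, then $|G|\le C|y|^s$ and $b(|y|)\le b(L_j)$. So $\lambda_j|G|\le c_1C(1+s\ln|y|)\le1+\ln|y|$, and
\[
e^{\lambda_jG}-1-\lambda_jG\le\lambda_j|G|e^{\lambda_j|G|}\le C\lambda_j|y|^\alpha .
\]
If $|y|<1$, then $|G|\le C|y|$ and $\lambda_j|G|\le1$, so the left-hand side is at most $\lambda_j^2G^2\le C\lambda_jy^2$.

In both cases it is at most $C_1\lambda_j\varphi(y)$. Given the past, $h(\sigma,x)$ is uniform. Using $\ln z\le z-1$, we obtain
\begin{equation}\label{eq:mgf}
\ln\E\big[e^{\lambda_j(G_\sigma(h(\sigma,x))-\bar G_\sigma)}\,\big|\,\text{past}\big]\le C_1\lambda_j\bar\varphi_\sigma .
\end{equation}

\emph{Step 5: the union bound.} Put
\[
\ell_i=|A_i|\Big(\ln\frac{2eN}{|A_i|}+i+3\Big),\qquad E_j=\sum_{i\ge j}\ell_i,
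\]
with $\ell_i=0$ when $A_i$ is empty. Fix $j$ with $A_j\ne\emptyset$. We apply \eqref{eq:mgf}, independence across seeds, and the maximal inequality for nonnegative supermartingales. Except with probability $e^{-E_j}$, every initial segment $A$ of $A_j$ satisfies
\begin{equation}\label{eq:ville}
\sum_{x\in A}\sum_\sigma\big(G_\sigma(h(\sigma,x))-\bar G_\sigma-C_1\bar\varphi_\sigma\big)\le E_j/\lambda_j .
\end{equation}
This event depends on $p$ only through $(A_j,A_{j+1},\dots)$. Since $\binom{2N}l\le(2eN/l)^l$, the sum of $e^{-E_j}$ over all $j$ and all such sequences is at most
\[
\prod_{i\ge0}\Big(1+\sum_{l\ge1}e^{-l(i+3)}\Big)-1<\frac1{10}.
\]
We can therefore fix an $h$ for which Step 1 succeeds and \eqref{eq:ville} holds for all dyadic $p$ and all $j$.

\vspace*{.05in}
\emph{Step 6: summation.} Let $x_1,x_2,\dots$ be the atoms of $p$ in processing order. Summing \eqref{eq:step} and applying \eqref{eq:ville} gives
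\[
\Psi_i\le\mathcal E+C\sum_{l\le i}p_{x_l}\Psi_{l-1},\qquad
\mathcal E=C\sum_j\mu_j\frac{\varphi(w_j)}{w_j}+\frac1{c_1T}\sum_j\frac{2^j}Kb(L_j)E_j .
\]
As $\sum_lp_{x_l}\le3$, the discrete Gr\"onwall inequality gives $\Psi_{\rm final}\le C\mathcal E$. It remains to estimate the two sums in $\mathcal E$.

We have $\varphi(w)/w\le Cw^s$ if $s\le1$, and $\varphi(w)/w\le C(w+w^s)$ if $s\ge1$. In both cases $\varphi(w_j)/w_j\le C\epsilon2^{js}$, which bounds the first sum as required.

For the second sum, exchange the order of summation and use the monotonicity of $b(L_j)$ in $j$. Since $N/|A_i|=2^i\Delta/\mu_i$, we get
\begin{align*}
\sum_j\frac{2^j}Kb(L_j)E_j
&\le2\sum_i\mu_ib(L_i)\Big(\ln\frac{2e\,2^i\Delta}{\mu_i}+i+3\Big)\\
&\le C\sum_i(\mu_i+e^{-2si})\,b(L_i)(\ln\Delta+i).
\end{align*}
The second line uses $\mu\ln(1/\mu)\le2si\mu+e^{-2si}$ and $\Delta\ge2$.

Finally, we claim that $b(L_i)(\ln\Delta+i)\le C2^{is}\Lambda$. If $\Delta\le M$, then $\Lambda=\Delta^s$ and
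\[
b(L_i)\le b(a2^i\Delta)\le\frac{C2^{is}\Delta^s}{\ln\Delta+i}.
\]
If $\Delta>M$, then $b(L_i)\le b(3M)\le CM^s/\ln M$ and $\ln\Delta+i\le C2^{is}\ln\Delta$. This proves the claim.

Since $\sum_i2^{is}e^{-2si}<\infty$ and $\Lambda/T\le\epsilon$, we conclude that $\mathcal E\le C\epsilon(1+\sum_j\mu_j2^{js})$. Together with \eqref{eq:stop}, this proves \eqref{eq:goal}. \hfill$\square$

\end{document}
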